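\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{$K_1$ of monoid algebras over regular rings and Gubeladze's question}
\author{Claude}
\date{Autonomous unpublished manuscript}
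\maketitle

\begin{quote}\emph{Abstract.}
We compute $K_1(R[M])$ for every commutative Noetherian regular ring $R$ and
every affine monoid $M$ without non-trivial units. When $R \neq 0$ and $M$ has
rank at least two, we deduce that $K_1(R) \to K_1(R[M])$ is an isomorphism if
and only if $M$ is normal and an explicit integer $e(M) \ge 0$ is invertible
in $R$. Every non-negative integer occurs as $e(M)$. In particular, the
$K_1$-regularity of a toric variety can depend on the characteristic of the
ground field.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
By a theorem of Quillen, the $K$-groups of a regular ring $R$ do not change on
passing to a polynomial ring over $R$. Polynomial rings are the algebras of
free monoids, and one would like to know how much of this theorem survives for
other monoids. Let $M$ be a \emph{positive affine monoid}, that is, a finitely
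generated submonoid of a lattice with no non-trivial units. For $K_0$, the
work of Gubeladze shows that the relevant condition on $M$ is semi-normality
(see \cite{Gub-1} and \cite{BG}). This paper is about the map
\begin{equation}\label{eqn:K1}
K_1(R) \to K_1(R[M]).
\end{equation}

Srinivas \cite{Srinivas} found that \eqref{eqn:K1} can fail to be surjective
for a normal monoid. Gubeladze \cite{Gub-2} proved that the algebra of a
simplicial monoid is $K_1$-regular only when the monoid is free, and asked
whether a non-free monoid can ever behave like a free one for $K_1$. Krishna
and Sarwar \cite[Theorem~1.1]{KS} showed that it can: \eqref{eqn:K1} is an
isomorphism if $\Q \subset R$ and $M$ is \emph{Gubeladze's monoid}, whose
algebra is $R[x_1, \dots, x_4]/(x_1x_2 - x_3x_4)$. For the same monoid,
Sch\"appi \cite[Theorem~1.2]{Schappi} removed the assumption $\Q \subset R$.

More is known for normal monoids over a field of characteristic zero. There,
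the formulas of Corti\~nas, Haesemeyer, Walker and Weibel
\cite[\S~5]{CHWW-1} reduce the study of \eqref{eqn:K1} to a comparison of
K\"ahler differentials with Danilov's differentials. Haesemeyer and
Henderson-Walshe \cite{HH} recently used this comparison to obtain a
combinatorial obstruction to $K_1$-regularity, and to show that $K_2$-regular
affine toric varieties in characteristic zero are smooth. Over an arbitrary
regular ring, \eqref{eqn:K1} is known to become an isomorphism after inverting
dilations \cite{CHWW-3}.

We determine the cokernel of \eqref{eqn:K1} for all $R$ and $M$, and we decide
when it vanishes.

\subsection{Gubeladze's question for arbitrary monoids}
We write monoids additively. A \emph{divisor} of $m \in M$ is an element
$a \in M$ with $m - a \in M$. Let $D(m)$ be the group generated by the divisors
of $m$. It is contained in the group $L(m)$ generated by the smallest face of
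$M$ containing $m$. We define the integer $e(M) \ge 0$ by
\[
e(M)\Z = \operatorname{Ann}_{\Z}\Big(\bigoplus_{m \in M} L(m)/D(m)\Big).
\]
It can be computed from finitely many elements $m$ (see \S~\ref{sec:Faces}).
Our main result is the following.

\begin{thm}\label{thm:Main-1}
Let $R$ be a non-zero commutative Noetherian regular ring and let $M$ be a
positive affine monoid of rank at least two. The following are equivalent.
\begin{enumerate}
\item The map $K_1(R) \to K_1(R[M])$ is an isomorphism.
\item $R[M]$ is $K_1$-regular.
\item $M$ is normal and $e(M)$ is invertible in $R$.
\end{enumerate}
\end{thm}

The ring $R$ need not contain a field, and normality is a conclusion and not a
hypothesis. When $R$ is a field of characteristic zero and $M$ is assumed to be
normal, the criterion can be extracted from \cite{CHWW-1}. The condition on the
rank is necessary, since $K_1(\Q[t^2,t^3]) = K_1(\Q)$. Monoids of rank one are
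covered by Theorem~\ref{thm:Main-3} below.

\begin{cor}\label{cor:Main}
Let $R$ be a non-zero commutative Noetherian regular ring and let $M$ be a
positive affine monoid.
\begin{enumerate}
\item If $M$ is the intersection of $\N^k$ with a subgroup of $\Z^k$ and is
generated by vectors with entries in $\{0,1\}$, then \eqref{eqn:K1} is an
isomorphism.
\item If $M$ has rank two or three, then \eqref{eqn:K1} is an isomorphism if
and only if $M$ is free or is isomorphic to Gubeladze's monoid.
\end{enumerate}
\end{cor}

Part (1) applies, for instance, to the cone over the Segre embedding of any
product of projective spaces. The product of two lines gives the theorems of
Krishna--Sarwar and Sch\"appi.

\subsection{Dependence on the characteristic}
Sch\"appi's theorem might suggest that the assumption $\Q \subset R$ is never
needed. This is false, and any finite set of primes can be exceptional.

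\begin{thm}\label{thm:Main-2}
For every integer $n \ge 2$, there is a normal positive affine monoid $M_n$ of
rank $2n+2$ with $e(M_n) = n$, such that
\[
K_1(R[M_n]) \simeq K_1(R) \oplus R/nR
\]
for every commutative Noetherian regular ring $R$. In particular, for a field
$k$, the ring $k[M_n]$ is $K_1$-regular if and only if $n \ne 0$ in $k$.
\end{thm}

\subsection{The group $K_1(R[M])$}\label{sec:Formula}
Both theorems follow from a presentation of $K_1(R[M])/K_1(R)$. Every rational
ray of the cone $\R_+M$ contains a non-zero element $m \in M$, and $L(m)$
depends only on the ray. Let $v$ be the first non-zero point of $L(m)$ on the
ray, and set
\[
L_v = L(m), \qquad S_v = \{n \in \N \mid nv \in M\}.
\]
We let $\Prim(M)$ be the set of these vectors $v$, one for each rational ray.

For $N \ge 1$, let $W_N(R)$ be the multiplicative group $1 + tR[t]/(t^{N+1})$
of big Witt vectors of length $N$. For a submonoid $S \subset \N$, let $R[S]_N$
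be the image of $R[S]$ in $R[t]/(t^N)$. For an augmented $R$-algebra $A$, we
write $\wt{K}_i(A)$ for the kernel of $K_i(A) \to K_i(R)$. We define
$G_{v,N}(R)$ to be the quotient of
\[
\wt{K}_2(R[t]/(t^N)) \ \oplus \ \big(W_N(R) \otimes_{\Z} L_v\big)
\]
by the subgroup generated by
\begin{enumerate}
\item[(R1)] the image of $\wt{K}_2(R[S_v]_N)$;
\item[(R2)] the elements $(1 - rt^n) \otimes a$, where $r \in R$,
$0 \ne n \in S_v$ and $a$ is a divisor of $nv$;
\item[(R3)] the elements $(1 - tf) \otimes v - \langle f, t \rangle$, where
$f \in R[t]$ and $\langle f, t \rangle$ is the Dennis--Stein symbol
\cite[III.5.11]{Weibel}.
\end{enumerate}

\begin{thm}\label{thm:Main-3}
Let $R$ be a commutative Noetherian regular ring and let $M$ be a positive
affine monoid. For each $v \in \Prim(M)$, the maps
$G_{v,N+1}(R) \to G_{v,N}(R)$ are isomorphisms for $N \gg 0$. If $G_v(R)$
denotes the stable value, then
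\[
K_1(R[M]) \simeq K_1(R) \oplus \bigoplus_{v \in \Prim(M)} G_v(R).
\]
\end{thm}

If $M$ is normal, or just semi-normal, then $S_v = \N$ for all $v$. In this
case $v$ divides every $nv$ with $n \ge 1$, and the presentation reduces to
\begin{equation}\label{eqn:Normal}
G_{v,N}(R) = \frac{W_N(R) \otimes L_v}
{\big\langle (1 - rt^n) \otimes a \mid r \in R,\ n \ge 1,\ a \in D(nv)
\big\rangle}.
\end{equation}

\subsection{Outline of the proofs}
The combinatorial arguments are collected in \S~\ref{sec:Review}. The
$K$-theoretic argument compares the cyclic bar construction of a monoid with
that of its group completion. This idea comes from \cite{CHWW-2}, where it is
used to study $K$-theory up to dilations. In rank one, it also underlies the
computations for cusps in \cite{Hes-2} and \cite{HN}. In
\S~\ref{sec:Weights}, we set up the weight filtration on topological cyclic
homology, following the method of \cite{HM} and \cite{Speirs}. The central
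step is in \S~\ref{sec:Ray}, where we compute the contribution of one ray in
the degree relevant to $K_1$. The point is that all relations come from the ray
itself and from homomorphisms $\N^2 \to M$. In \S~\ref{sec:Descent}, we pass to
$K$-theory using a toric resolution and the descent theorem of Land and Tamme
\cite{LT}. The theorems are deduced in \S~\ref{sec:MT}.

\section{Affine monoids and their divisors}\label{sec:Review}
All rings are commutative, and regular rings are Noetherian. An \emph{affine
monoid} is a finitely generated submonoid $P$ of a lattice, possibly with
units. Its group completion is $\gp(P)$, and its rank is that of $\gp(P)$. We
refer to \cite{BG} for the basic facts about affine monoids.

\subsection{Faces and the integer $e(M)$}\label{sec:Faces}
A \emph{face} of $P$ is the intersection of $P$ with a face of the cone
$\R_+P$. We let $P^\circ$ be the ideal of elements which lie in no proper face.
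Then $P$ is the disjoint union of the sets $F^\circ$, where $F$ runs over the
faces. The ring $R[F]$ is both a subring and a quotient of $R[P]$.

Let $M$ be positive. The groups $D(m)$ and $L(m)$ can be computed in any face
containing $m$. If $m \in F^\circ$ and $a \in F$, then
\[
D(m) \subset D(m+a) \subset L(m+a) = L(m) = \gp(F).
\]
Hence $e(M)$ is determined by the finitely many groups $L(m)/D(m)$, where $m$
runs over the minimal generators of the ideals $F^\circ \subset F$. These groups
are finitely generated. It follows that, for any ring $R$,
\begin{equation}\label{eqn:e}
e(M) \in R^\times \iff R \otimes \big(L(m)/D(m)\big) = 0
\ \text{ for all } m \in M.
\end{equation}

\begin{lem}\label{lem:Squarefree}
If $M$ is the intersection of $\N^k$ with a subgroup of $\Z^k$ and is generated
by vectors with entries in $\{0,1\}$, then $M$ is normal and $e(M) = 1$.
\end{lem}
\begin{proof}
Normality is clear. Given $m \in M$, the elements whose support lies in that of
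$m$ form a face containing $m$. This face is generated by vectors with entries
in $\{0,1\}$, and each of them divides $m$.
\end{proof}

\begin{exm}\label{exm:Order}
The lemma applies to Gubeladze's monoid
$\{a \in \N^4 \mid a_1 + a_2 = a_3 + a_4\}$. It also applies to any \emph{order
monoid}. By this we mean a submonoid of $\Z^d/\Z(1, \dots, 1)$ defined by
inequalities $g_i \le g_j$, where the pairs $(i,j)$ form a connected graph on
$\{1, \dots, d\}$. Indeed, the differences $g_j - g_i$ identify such a monoid
with the intersection of some $\N^k$ with a subgroup. Each element $g$ is a sum
of the indicator vectors of the sets $\{i \mid g_i \ge c\}$. These vectors lie
in the monoid, and all their differences are $0$ or $1$.
\end{exm}

\subsection{A criterion for normality}

\begin{lem}\label{lem:Normality}
Let $M$ be a positive affine monoid of rank at least two. Suppose that every
face $F$ of rank at least two has the following properties.
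\begin{enumerate}
\item[(a)] Every point of $\gp(F)$ in the relative interior of $\R_+F$ lies
in $F$.
\item[(b)] $D(m)$ has finite index in $\gp(F)$ for every $m \in F^\circ$.
\end{enumerate}
Then $M$ is normal, its irreducible elements lie in faces of rank one, and its
faces of rank two are free.
\end{lem}
\begin{proof}
An irreducible element $m$ has $D(m) = \Z m$, so it lies in a face of rank one
by (b). A face $F$ of rank two is therefore the direct sum of its two faces
$F_1, F_2$ of rank one. Let $v_i \in \R_+F_i$ generate $\gp(F_i)$. Then
$v_1 + v_2 \in F$ by (a), so $v_i \in F_i$ and $F$ is free. Every face of rank
one lies in one of rank two. Thus (a) holds for all faces.

We claim that $\gp(F)/\gp(F_1) \simeq \Z$ whenever $F_1$ is a facet of a face
$F$. We use induction on the rank of $F$, the case of rank one being clear.
Choose a facet $F_0$ of $F_1$, and let $F_2$ be the other facet of $F$
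containing $F_0$. By induction, $\gp(F_2)/\gp(F_0)$ is cyclic. Since
$\gp(F)/\gp(F_1)$ has rank one, it suffices to show that $F$ is contained in
$\Lambda = \gp(F_1) + \gp(F_2)$.

Suppose not. Let $\ell \colon F \to \N$ be a homomorphism with
$\ell^{-1}(0) = F_0$, and choose $m \in F \setminus \Lambda$ with $\ell(m)$
minimal. After adding an element of $F_0^\circ$, we may assume that the
smallest face containing $m$ contains $F_0$. This face is none of
$F_0, F_1, F_2$, so $m \in F^\circ$. If $m = a + b$ with $\ell(a), \ell(b) > 0$,
then $a, b \in \Lambda$ by minimality, which is impossible. Hence
$D(m) \subset \gp(F_0) + \Z m$. This contradicts (b) and proves the claim.

By the claim, $\gp(M)/\gp(F)$ is torsion-free for every face $F$. A point of
$\gp(M) \cap \R_+M$ lies in the relative interior of some $\R_+F$. It therefore
lies in $\gp(F)$, and then in $F$ by (a).
\end{proof}

\begin{prop}\label{prop:Rank-3}
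A normal positive affine monoid $M$ of rank two or three with $e(M) \ne 0$ is
free or is isomorphic to Gubeladze's monoid.
\end{prop}
\begin{proof}
Lemma~\ref{lem:Normality} applies to $M$, so we may assume that the rank is
three. Let $\Gamma$ be the convex hull of $M \setminus \{0\}$. The cones over
its bounded facets subdivide $\R_+M$. Let $[a,b]$ be a bounded edge of $\Gamma$.
There is a linear form $\ell$ with $\ell \ge 1$ on $\Gamma$ and with equality
exactly on $[a,b]$. As $\ell(a+b) = 2$, all divisors of $a+b$ other than $0$ and
$a+b$ lie on $[a,b]$. So $D(a+b)$ has rank two, and $[a,b]$ lies in the boundary
of $\R_+M$.

It follows that $\Gamma$ has a single bounded facet $\Pi$. The lattice points
of $\Pi$ are irreducible. By Lemma~\ref{lem:Normality}, they are all vertices of
$\Pi$, and they generate $M$. A lattice polygon whose only lattice points are
its vertices is a unimodular triangle or a unit square. These give the two
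monoids in the statement.
\end{proof}

\subsection{The monoids $M_n$}\label{sec:Mn}
Fix $n \ge 2$. Let $x_1, \dots, x_{2n+1}$ be the coordinates on $\R^{2n+1}$, and
put $\lambda = (x_1 + \cdots + x_{2n+1})/n$. Let $V$ be the set of vertices of
the unit cube at which $\lambda$ is an integer. Thus
$V = V_0 \sqcup V_1 \sqcup V_2$, where $\lambda = j$ on $V_j$. We have
$V_0 = \{0\}$ and $V_2 = \{u_1, \dots, u_{2n+1}\}$, where $u_j$ is the vertex
whose only zero coordinate is the $j$th one.

We define $M_n$ to be the monoid of affine functions
$g = g(0) + \sum_i g_ix_i$ which take non-negative integer values on $V$. It is
a normal positive affine monoid of rank $2n+2$. Its group $L$ consists of the
affine functions which are integral on $V$. For such a function, $g(0)$,
$g_i - g_j$ and $ng_i$ are integers. Hence $L = L_0 + \Z\lambda$, where $L_0$ is
spanned by $1$ and the $x_i$, and $L/L_0 \simeq \Z/n$.

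\begin{prop}\label{prop:Mn}
For the constant function $1 \in M_n$, we have $L(1) = L$ and $D(1) = L_0$. For
every other $g \in M_n$, we have $D(g) = L(g)$.
\end{prop}
\begin{proof}
Let $Z \subset V$ be the zero set of $g \in M_n$. Then $L(g)$ is the group of
functions in $L$ vanishing on $Z$. Any such function with values in $\{0,1\}$ on
$V$ divides $g$. We shall also use the function $\lambda - x_j$, which has the
value $2$ at $u_j$ and values in $\{0,1\}$ on the rest of $V$. Each $u_j$ is a
sum $w' + w''$ of two points of $V_1$, so that
\begin{equation}\label{eqn:Mn}
h(0) + h(u_j) = h(w') + h(w'') \quad \text{for all } h \in L.
\end{equation}

\noindent{\bf Case 1:} $Z = \emptyset$.
Here $L_0 \subset D(g)$. If $g(u_j) \ge 2$ for some $j$, then $\lambda - x_j$
divides $g$. Otherwise $g = 1 + k(2 - \lambda)$ with $k \in \N$, and
$2 - \lambda$ divides $g$ if $k > 0$. So $D(g) = L$ unless $g = 1$.

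Let $h$ be a divisor of $1$, and order its coefficients so that
$h_1 \le \cdots \le h_{2n+1}$. The difference between its largest and smallest
values on $V_1$ is $\sum_{i=1}^n (h_{2n+2-i} - h_i) \le 1$. As $n \ge 2$, this
forces $h_2 = h_{2n}$ and $h_{2n+1} - h_1 \le 1$. Hence
$h = h' + k(\lambda - 1)$, where $h'$ is one of $0$, $1$, $x_i$, $1 - x_i$. If
$h'$ is constant, then $h' \pm k \in \{0,1\}$ gives $k = 0$. If not, then $h'$
takes both values $0$ and $1$ on $V_2$, and again $k = 0$. Thus $D(1) = L_0$.

\smallskip
\noindent{\bf Case 2:} $Z \ne \emptyset$ and $Z \cap V_1 = \emptyset$.
By \eqref{eqn:Mn}, either $Z = \{0\}$ and $g \ge 2$ on $V_2$, or $Z \subset V_2$
and $g(0) \ge 2$. In the first case, $L(g)$ is generated by $\lambda$ and the
$x_i$. In the second, it is generated by $2 - \lambda$ and the $1 - x_i$ with
$u_i \notin Z$. In both cases the generators divide $g$.

\smallskip
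\noindent{\bf Case 3:} $\emptyset \ne Z \subset V_1$.
Let $A$ (resp.\ $B$) be the set of indices $i$ such that $x_i = 0$ (resp.\
$x_i = 1$) on $Z$. Since $Z$ is the locus where an affine function attains its
minimum on $V_1$, it is cut out in $V_1$ by these equations. Hence $L(g)$ is
generated by $\lambda - 1$, the $x_a$ with $a \in A$, and the $1 - x_b$ with
$b \in B$. The last two kinds of functions divide $g$, and it remains to show
that $\lambda - 1 \in D(g)$.

Suppose that $b \in B$. Choose $w \in Z$ and $i$ with $x_i(w) = 0$. Exchanging
the coordinates $b$ and $i$ of $w$ gives a point outside $Z$, so
$g_i - g_b \ge 1$. Then $g(u_b) = g(u_i) + g_i - g_b \ge 2$, and
$\lambda - x_b = (\lambda - 1) + (1 - x_b)$ divides $g$.

Suppose that $B = \emptyset$. Then
$g = \sum_{a \in A} c_ax_a + k(1 - \lambda)$ with all $c_a \ge 1$ and
$k = g(0) \ge 1$. As $g > 0$ on $V_2$, the set $A$ has two distinct elements
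$a, a'$. The function $x_a + x_{a'} + 1 - \lambda$ lies between $0$ and $g$ on
$V_1$, and between $0$ and $1$ on $V_0 \cup V_2$. So it divides $g$.

\smallskip
\noindent{\bf Case 4:} $Z$ meets both $V_1$ and $V_0 \cup V_2$.
Choose $w \in Z \cap V_1$ and let $B$ be its support. Then $g_b \le g_a$ for
$b \in B$ and $a \notin B$. If $0 \in Z$, put $u = 0$. Otherwise choose
$j \notin B$ with $g_j$ maximal and put $u = u_j$. Since $u_j$ minimizes $g$ on
$V_2$, we have $u \in Z$ in either case.

Let $F \ni g$ be the face of functions vanishing at $w$ and $u$. Taking
coefficients modulo $\R(1, \dots, 1)$ identifies
$\{h \in L \mid h(w) = h(u) = 0\}$ with $\Z^{2n+1}/\Z(1, \dots, 1)$. By
\eqref{eqn:Mn}, the face $F$ is defined in this lattice by $h_b \le h_a$ if
$u = 0$, and by $h_b \le h_a \le h_j$ if $u = u_j$, where $b \in B$ and
$a \notin B$. So $F$ is an order monoid, and Example~\ref{exm:Order} applies.
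\end{proof}

\section{Cyclic bar constructions and weights}\label{sec:Weights}
In this section and the next, $R$ is any ring. We write $\T = \R/\Z$, and
$C_n \subset \T$ for the subgroup of order $n$. We use cyclotomic spectra in the
sense of Nikolaus and Scholze. For a connective cyclotomic spectrum $Y$, one has
by \cite[Corollary~1.5]{NS}
\begin{equation}\label{eqn:NS}
\TC(Y) = \fib\big(\varphi - \mathrm{can} \colon Y^{h\T} \to
(Y^{t\T})^{\wedge}\big),
\end{equation}
where $(-)^\wedge$ is profinite completion. We let $\Kinv$ be the fiber of the
integral cyclotomic trace $K \to \TC$, where $K$ is non-connective $K$-theory.
It is invariant under nilpotent extensions of rings \cite{DGM}.

\subsection{Weighted spaces}
A \emph{weighted space} is a pointed $\T$-space $Z = \bigvee_{n \ge 1} Z_n$ such
that each $Z_n$ is induced from a pointed $C_n$-space, together with pointed
maps $\psi_p \colon Z_n \to Z_{pn}^{C_p}$ for all primes $p$, equivariant with
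respect to $\T \simeq \T/C_p$. The maps $\psi_p$ make $\Sigma^\infty Z$, and
hence $\THH(R) \otimes Z$, a cyclotomic spectrum. Let $Z_{\le N}$ be the quotient
of $Z$ by $\bigvee_{n > N} Z_n$. We put
\[
\sT^N(Z) = \TC(\THH(R) \otimes Z_{\le N}), \qquad \sT^N_i(Z) = \pi_i\sT^N(Z).
\]
The functor $\sT^N$ takes cofiber sequences to fiber sequences. We call a
pointed space \emph{$k$-connective} if its reduced integral homology vanishes in
degrees less than $k$.

\begin{lem}\label{lem:Weights}
Let $Z$ be a weighted space.
\begin{enumerate}
\item If $Z_N$ is $k$-connective, then the fiber of
$\sT^N(Z) \to \sT^{N-1}(Z)$ is $(k+1)$-connective. In particular, if $Z$ is
$k$-connective, then $\sT^N_i(Z) = 0$ for $i \le k$.
\item The functor $\sT^N$ takes arbitrary wedges to direct sums.
\item If the connectivity of $Z_n$ tends to infinity with $n$, then for each $i$
the map $\pi_i\TC(\THH(R) \otimes Z) \to \sT^N_i(Z)$ is an isomorphism for
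$N \gg 0$.
\end{enumerate}
\end{lem}
\begin{proof}
The fiber in (1) is $\TC(Y)$, where $Y = \THH(R) \otimes Z_N$ has trivial
Frobenius maps. The spectrum $Y$ is induced from a connective spectrum $Y'$ with
$C_N$-action, so $Y^{t\T} \simeq \Sigma (Y')^{tC_N}$. The latter is profinitely
complete. Indeed, $(Y')^{tC_N} = \lim_j (\tau_{\le j}Y')^{tC_N}$ by
\cite[Lemma~I.2.6]{NS}, and the homotopy groups of each term are killed by a
power of $N$. Hence \eqref{eqn:NS} gives a natural equivalence
\[
\TC(Y) \simeq \fib(Y^{h\T} \to Y^{t\T}) \simeq \Sigma Y_{h\T}.
\]
This proves (1), and (2) follows by induction on $N$. In (3), the fibers of
$\THH(R) \otimes Z \to \THH(R) \otimes Z_{\le N}$ become arbitrarily highly
connected. So homotopy orbits, homotopy fixed points, and therefore $\TC$,
commute with the limit over $N$. The towers $\{\sT^N_i(Z)\}_N$ are eventually
constant by (1).
\end{proof}

\subsection{The cyclic bar construction}\label{sec:Bar}
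For a commutative monoid $P$, let $B(P)$ be the realization of its cyclic bar
construction, whose set of $q$-simplices is $P^{q+1}$. It is the disjoint union
of the spaces $B(P)_m$ formed by the simplices with sum $m$. We put
$B(P)_m = \emptyset$ if $m \notin P$, and $B(P)_I = \coprod_{m \in I} B(P)_m$. For
$m \in P$, the space $B(P)_m$ has a single vertex. The homology of $B(P)$ is the
Hochschild homology of $\Z[P]$. There is a natural equivalence of cyclotomic
spectra
\begin{equation}\label{eqn:THH}
\THH(R[P]) \simeq \THH(R) \otimes B(P)_+,
\end{equation}
and likewise for pointed monoids and their pointed cyclic bar constructions
(see \cite{HM}, \cite[\S~IV.3]{NS} and \cite{Speirs}).

The points of $B(P)$ are the finite formal sums $\sum_j a_j[z_j]$ with
$a_j \in P$ and $z_j \in \T$. The circle acts by rotation, and
$\psi_p(a[z]) = \sum_{pw = z} a[w]$. For a lattice $L$, let $L_\T$ be the torus
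$L \otimes \T$. The natural homomorphism
\begin{equation}\label{eqn:Model}
B(L) \to L_\T \times L, \qquad
\sum_j a_j[z_j] \mapsto \Big(\sum_j (z_j + \tfrac12)a_j,\ \sum_j a_j\Big)
\end{equation}
is a homotopy equivalence by the Dold--Thom theorem. It is compatible with the
action $z \cdot (x,m) = (x + zm, m)$ and the maps $\psi_p(x,m) = (x,pm)$ on the
target. The map $B(\N)_n \to B(\Z)_n$ is an equivalence for $n > 0$, its source
being the $n$th symmetric power of the circle. Taking products, we get
\begin{equation}\label{eqn:Smooth}
B(P)_m \xrightarrow{\simeq} B(\gp(P))_m \quad
\text{if } P \simeq \N^k \times \Z^l \text{ and } m \in P^\circ.
\end{equation}

Let $v \in L$ be primitive. A homomorphism $L \to \Z$ taking $v$ to $1$ gives a
$\T$-map $L_\T \times \{nv\} \to \T/C_n$. So any diagram of $\T$-spaces over
$L_\T \times \{nv\}$ is induced from $C_n$, and so are the pointed spaces
obtained from it by wedges, quotients and mapping cones. This verifies the
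induction condition for all the weighted spaces below.

\subsection{Submonoids of $\N$}
For a submonoid $S \subset \N$, let $Z(S)$ be the weighted space with
$Z(S)_n = (B(S)_n)_+$. The following lemma is a form of the relation between
topological Hochschild homology and curves on $K$-theory \cite{Hes-1}.

\begin{lem}\label{lem:Curves}
The trace induces maps $\wt{K}_i(R[S]_{N+1}) \to \sT^N_i(Z(S))$, natural in $R$,
$S$ and $N$. They are isomorphisms for $i = 1$, and they form an isomorphism of
pro-abelian groups for every $i$.
\end{lem}
\begin{proof}
Let $Z'$ be the quotient of $Z(S)$ obtained by collapsing the simplices which
have an entry greater than $N$. By the pointed version of \eqref{eqn:THH} and the
nil-invariance of $\Kinv$, we have
$\wt{K}_i(R[S]_{N+1}) \simeq \pi_i\TC(\THH(R) \otimes Z')$. Away from the base
point, a simplex of $Z'_n$ has dimension at least $n/N - 1$. By
Lemma~\ref{lem:Weights}(3), the last group is therefore $\sT^{N'}_i(Z')$ for
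$N' \gg N$. The maps
\[
Z(S)_{\le N'} \to Z'_{\le N'} \to Z'_{\le N} = Z(S)_{\le N}
\]
give the required map and its pro-inverse. Since $Z'_n$ is $1$-connective for
$n > N$, the assertion for $i = 1$ follows from Lemma~\ref{lem:Weights}(1).
\end{proof}

We thus identify $\sT^N_1(Z(\N))$ with $W_N(R)$, and $\sT^N_1(Z(S))$ with the
subgroup of elements involving only the powers $t^n$ with $n \in S$.

\section{Analysis of a single ray}\label{sec:Ray}

\subsection{The action of the lattice}
For a primitive vector $v$ of a lattice $L$, let $Z(L,v)$ be the weighted space
with $Z(L,v)_n = (L_\T \times \{nv\})_+$. We identify $Z(\N)$ with $Z(\Z,1)$
using \eqref{eqn:Model} and \eqref{eqn:Smooth}, and map it to $Z(L,v)$ by
$1 \mapsto v$.

The torus $L_\T$ acts on the weighted space $Z(L,v)$ by translation. As
$L = \pi_1\Sigma^\infty L_\T$ is the kernel of the augmentation on
$\pi_1\Sigma^\infty_+L_\T$, we obtain a bilinear pairing
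\[
\sT^N_1(Z(L,v)) \times L \to \sT^N_2(Z(L,v)), \qquad (w,a) \mapsto w \cdot a.
\]
Write $L = \Z v \oplus L'$. Then $Z(L,v) = Z(\Z,1) \wedge (L'_\T)_+$, where $\T$
and the $\psi_p$ act trivially on the finite complex $L'_\T$. Hence
$\sT^N(Z(L,v)) \simeq \sT^N(Z(\N)) \otimes (L'_\T)_+$. Since $\sT^N(Z(\N))$ is
$1$-connective, this gives
\begin{equation}\label{eqn:Torus}
\begin{split}
\sT^N_1(Z(L,v)) &= W_N(R), \\
\sT^N_2(Z(L,v)) &= \sT^N_2(Z(\N)) \oplus \big(W_N(R) \otimes L'\big),
\end{split}
\end{equation}
where the second summand is embedded by the pairing. We next identify the
product with $v$.

\begin{lem}\label{lem:Symbol}
There is a universal sign $\epsilon$ such that, for all $f \in R[t]$, the class
$(1 - tf) \cdot v$ is the image of
$\epsilon\langle f, t \rangle \in \wt{K}_2(R[t]/(t^{N+1}))$.
\end{lem}
\begin{proof}
By naturality, we may assume that $(L,v) = (\Z,1)$. Suppose first that $f$ has
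nilpotent coefficients. Then $1 - tf$ is a unit of $R[t]$, the symbol
$\langle f, t \rangle$ is defined in $K_2(R[t])$, and its image in
$K_2(R[t^{\pm 1}])$ is the Steinberg symbol $\{1 - tf, t\}$
\cite[III.5.11]{Weibel}. The images of these classes in $\sT^N_*(Z(\Z,1))$ can be
computed through
\[
K(R[t^{\pm 1}]) \to \TC(R[t^{\pm 1}]) \to \sT^N(Z(\Z,1)).
\]
Here the second map collapses the weights outside $[1,N]$. It commutes with
translation by the weight zero component $\Z_\T \times \{0\}$. The trace is
multiplicative \cite{BGT}. It also commutes with the assembly maps, and assembly
for $\THH$ is the inclusion of this component, the constant loops (see
\cite{BHM} and \cite[\S~IV.3]{NS}). So multiplication by the class of $t$ in
$K$-theory corresponds to the product with a generator of $\pi_1(\Z_\T)$. This
proves the lemma in this case.

In general, we may assume by naturality that $R = \Z[c_0, \dots, c_k]$ and
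$f = \sum_i c_it^i$. The identity holds over each ring
$R_j = R/(c_0, \dots, c_k)^j$. So it suffices to show that a class in
$\sT^N_2(Z(\N))$ which vanishes over every $R_j$ is zero. By \eqref{eqn:THH},
\[
\THH(R) \otimes Z(\N) \simeq
\THH(\Z) \otimes \big(B(\N^{k+1})_+ \wedge Z(\N)\big).
\]
The last space is graded by the total degree $d$ in the $c_i$ and by the weight
$n$, and $\psi_p$ multiplies both by $p$. It is therefore a wedge of weighted
spaces indexed by the slope $s = d/n$. The same holds for $R_j$. By
Lemma~\ref{lem:Weights}(2), the groups $\sT^N_2(Z(\N))$ for $R$ and $R_j$ are
compatibly direct sums over the slopes. The map between them is an isomorphism
on the summand of slope $s$ once $j > sN$. This finishes the proof.
\end{proof}

\subsection{The contribution of a ray}
Let $M$ be a positive affine monoid with group $L$, and let $v \in L$ be a
primitive vector in the interior of $\R_+M$. Thus $v \in \Prim(M)$ and
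$L_v = L$. Let $X(v)$ be the weighted space with
\begin{equation}\label{eqn:Xv}
X(v)_n = (B(L)_{nv})_+ \big/ (B(M)_{nv})_+.
\end{equation}

\begin{prop}\label{prop:Ray}
There is an isomorphism of pro-abelian groups
$\{G_{v,N}(R)\}_N \simeq \{\sT^N_2(X(v))\}_N$.
\end{prop}
\begin{proof}
Put $Z = Z(L,v)$. Let $A$ be the weighted space with $A_n = (B(M)_{nv})_+$, and
let $A^0 = Z(S_v) \subset A$. By \eqref{eqn:Model}, there is an exact sequence
\[
\sT^N_2(A) \to \sT^N_2(Z) \to \sT^N_2(X(v)) \to \sT^N_1(A) \to \sT^N_1(Z).
\]
The spaces $B(S_v)_n$ and $B(M)_{nv}$ are both empty or both connected, so
$A/A^0$ is $1$-connective. Hence $\sT^N_1(A^0) \to \sT^N_1(A)$ is surjective. Its
composite with the map to $\sT^N_1(Z) = W_N(R)$ is injective by
Lemma~\ref{lem:Curves}. So the last map in the sequence is injective, and
\begin{equation}\label{eqn:Coker}
\sT^N_2(X(v)) = \operatorname{Coker}\big(\sT^N_2(A) \to \sT^N_2(Z)\big).
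\end{equation}

Consider a pair $(a,b) \in M^2$ with $a + b = nv$ and $n \ge 1$. Let
$E = E_{a,b}$ be the weighted space which is $(B(\N^2)_{(k,k)})_+$ in weight $kn$
and is a point in the weights not divisible by $n$. The diagonal submonoid of
$\N^2$ is a retract of $\N^2$. It defines a retract $E^0 \simeq Z(n\N)$ of $E$.
The homomorphism $\N^2 \to M$ with $e_1 \mapsto a$ and $e_2 \mapsto b$ induces a
map of pairs $(E,E^0) \to (A,A^0)$.

\smallskip
\noindent{\bf Claim:} The group $\sT^N_2(A)$ is generated by the images of
$\sT^N_2(A^0)$ and of the groups $\sT^N_2(E_{a,b})$.

Since $B(M)_{nv}$ has at most one vertex, its first homology is generated by its
$1$-simplices $(a,b)$. Each of these is the image of the loop $(e_1,e_2)$ in
$E_{a,b}$. Thus
\[
\bigvee_{(a,b)} E_{a,b}/E^0_{a,b} \to A/A^0
\]
is a map of $1$-connective spaces which is surjective on $H_1$. Its mapping cone
is $2$-connective. By Lemma~\ref{lem:Weights}(1) and (2), the group
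$\sT^N_2(A/A^0)$ is generated by the images of the groups $\sT^N_2(E/E^0)$. Each
map $\sT^N_2(E) \to \sT^N_2(E/E^0)$ is surjective, because $E^0$ is a retract of
$E$. The claim now follows from the exact sequence of the pair $(A,A^0)$.

\smallskip
By \eqref{eqn:Model} and \eqref{eqn:Smooth}, the space $E$ is equivalent to
$\bigvee_k ((\Z^2)_\T \times \{(k,k)\})_+$. Writing
$\Z^2 = \Z(1,1) \oplus \Z e_1$ and arguing as for \eqref{eqn:Torus}, we get
\[
\sT^N_2(E) = \sT^N_2(E^0) \oplus \sT^N_1(E^0) \cdot e_1.
\]
The first summand maps into the image of $\sT^N_2(A^0)$. The map to $Z$ is
equivariant for $(\Z^2)_\T \to L_\T$. So the image of the second summand in
$\sT^N_2(Z)$ consists of the classes $w \cdot a$, where $w \in W_N(R)$ is a
polynomial in $t^n$. Such a $w$ is a product of elements $1 - rt^{kn}$, and $a$
divides $knv$ for each $k \ge 1$. Therefore the image of $\sT^N_2(A)$ in
$\sT^N_2(Z)$ is generated by the image of $\sT^N_2(Z(S_v))$ and by the classes
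$(1 - rt^n) \cdot a$ with $r, n, a$ as in (R2).

Combining this with \eqref{eqn:Coker}, \eqref{eqn:Torus} and
Lemma~\ref{lem:Symbol}, we see that $\sT^N_2(X(v))$ is the quotient of
\[
\sT^N_2(Z(\N)) \oplus \big(W_N(R) \otimes L\big)
\]
by the image of $\sT^N_2(Z(S_v))$, the elements (R2), and the elements
$(1 - tf) \otimes v - \epsilon\langle f, t \rangle$. Taking $\epsilon$ times the
trace on the first summand and truncation on the second, we obtain maps
$G_{v,N+1}(R) \to \sT^N_2(X(v))$. They form a pro-isomorphism by
Lemma~\ref{lem:Curves}, applied to $\N$ and to $S_v$.
\end{proof}

\section{Descent along a toric resolution}\label{sec:Descent}
In this section, $R$ is a regular ring. We use the following theorem of Land and
Tamme \cite[\S~3 and Appendix~A]{LT}: the functor $\Kinv$ and homotopy
$K$-theory $KH$ satisfy Zariski descent, are invariant under nilpotent
thickenings, and take Milnor squares of rings and abstract blow-up squares of
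Noetherian schemes to Cartesian squares. We also use that $K = KH$ on regular
rings, and that $KH(A) = KH(A_0)$ for an $\N$-graded ring $A$
\cite[\S~IV.12]{Weibel}.

\subsection{The interior part of a functor}
All limits below are homotopy limits of contravariant diagrams on finite posets.
We need two elementary facts about them.
\begin{enumerate}
\item[(L1)] Such limits satisfy Mayer--Vietoris for a union of two downward
closed subsets.
\item[(L2)] If a diagram is constant with value $Q$ on an upward closed subset
with contractible nerve, and is zero elsewhere, then its limit is $Q$.
\end{enumerate}

Let $\sE$ be a functor from rings to spectra or to cyclotomic spectra. For an
affine monoid $P$, we put
\[
\sE^\circ(P) = \fib\Big(\sE(R[P]) \to \lim_{F \subsetneq P} \sE(R[F])\Big),
\]
where $F$ runs over the proper faces and the maps are the quotient maps. Suppose
that $P \subset P'$ and $\gp(P) = \gp(P')$. Every proper face $F'$ of $P'$ meets
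$P$ in a proper face, and $R[P] \to R[F']$ factors through $R[F' \cap P]$. So
$\sE^\circ$ is functorial for such inclusions.

\begin{lem}\label{lem:Interior}
Let $P$ be an affine monoid.
\begin{enumerate}
\item $\pi_i\sE(R[P]) \simeq \bigoplus_F \pi_i\sE^\circ(F)$, where $F$ runs over
all faces of $P$.
\item If $\sE$ is $KH$ or $\Kinv$, then $\sE^\circ(P)$ is naturally the fiber of
$\sE(R[P]) \to \sE(R[P]/(P^\circ))$.
\item There is a natural equivalence of cyclotomic spectra
$\THH^\circ(P) \simeq \THH(R) \otimes (B(P)_{P^\circ})_+$.
\end{enumerate}
\end{lem}
\begin{proof}
For a downward closed set $\Phi$ of faces, let
$\sE(\Phi) = \lim_{F \in \Phi} \sE(R[F])$.

(1) Let $\iota_F \colon \sE^\circ(F) \to \sE(R[P])$ be induced by
$R[F] \subset R[P]$. We show by induction on the size of $\Phi$, for all $P$ at
once, that the $\iota_F$ give an isomorphism
$\bigoplus_{F \in \Phi} \pi_*\sE^\circ(F) \to \pi_*\sE(\Phi)$. Let $F$ be maximal
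in $\Phi$. By (L1), there is a fiber sequence
\[
\sE^\circ(F) \to \sE(\Phi) \to \sE(\Phi \setminus \{F\}).
\]
By induction, it gives short exact sequences of homotopy groups. For the same
reason, $\pi_*\sE^\circ(F) \to \pi_*\sE(R[F])$ is injective. Now $\iota_F$ becomes
null in $\sE(\Phi \setminus \{F\})$, because the other members of $\Phi$ meet $F$
in proper faces. Its composite with the projection to $\sE(R[F])$ is the
canonical map. So $\iota_F$ induces the first map of the short exact sequence,
which completes the induction.

(2) Let $R[\Phi]$ be the quotient of $R[P]$ by the monomials which lie in no
member of $\Phi$. The map $\sE(R[\Phi]) \to \sE(\Phi)$ is an equivalence if $\Phi$
is empty or has a largest element. A union of two downward closed sets gives a
Milnor square, so the map is always an equivalence by (L1) and induction. Now
take $\Phi$ to be the set of proper faces.

(3) Under \eqref{eqn:THH}, the map $R[P] \to R[F]$ collapses $B(P)_m$ if
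$m \notin F$, and is the identity of $B(P)_m = B(F)_m$ if $m \in F$. This gives a
natural map of cyclotomic spectra from the right hand side to the left. It is
clearly an equivalence on the summands with $m \in P^\circ$. For the other $m$,
the proper faces containing $m$ have a smallest member, so the summand of
$\THH^\circ(P)$ vanishes by (L2).
\end{proof}

\subsection{Comparison with topological cyclic homology}
Let $M \ne 0$ be a positive affine monoid with group $L$, and let $I$ be the set
of points of $L$ in the interior of $\R_+M$. We consider the weighted space
\[
X = (B(L)_I)_+ \big/ (B(M)_{M^\circ})_+ = \bigvee_v X(v),
\]
where $v$ runs over the primitive vectors in $I$ and $X(v)$ is given by
\eqref{eqn:Xv}. The convexity argument in the next proof is the one familiar from
the cohomology of Danilov's differentials; compare \cite[\S~3]{CHWW-1} and
\cite{CHWW-2}.

\begin{prop}\label{prop:Descent}
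There is an equivalence $\Sigma K^\circ(M) \simeq \TC(\THH(R) \otimes X)$.
\end{prop}
\begin{proof}
Let $\sigma$ be the dual cone of $\R_+M$, and choose a smooth fan $\Delta$
subdividing it. For $\tau \in \Delta$, put $M_\tau = \tau^\vee \cap L$. This
monoid contains $M$, it has the form $\N^k \times \Z^l$, and
\[
M_\tau^\circ = \{m \in L \mid m > 0 \text{ on } \tau \setminus \{0\}\}.
\]
Let $Y$ be the toric $R$-scheme of $\Delta$, and let $\partial Y$ be the closed
subscheme defined by the ideals $(M_\tau^\circ)$. The map $Y \to \Spec R[M]$ is
proper. It is an isomorphism over $\Spec R[L]$, which is the complement of
$\Spec R[M]/(M^\circ)$. The inverse image of this closed subscheme is a nilpotent
thickening of $\partial Y$. By descent for this abstract blow-up, Zariski descent
on $Y$ and Lemma~\ref{lem:Interior}(2), the map
\begin{equation}\label{eqn:Descent}
\sE^\circ(M) \to \lim_{\tau \in \Delta} \sE^\circ(M_\tau)
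\end{equation}
is an equivalence for $\sE = KH$ and for $\sE = \Kinv$.

The rings $R[M]$ and $R[M]/(M^\circ)$ are $\N$-graded with degree zero part $R$,
so $KH^\circ(M) = 0$. The algebras of all faces of $M_\tau$ are regular, so
$K^\circ(M_\tau) = KH^\circ(M_\tau)$. Hence $\lim_\tau K^\circ(M_\tau) = 0$. It
follows that $K^\circ(M)$ is the fiber of \eqref{eqn:Descent} for $\sE = K$, and
therefore also for $\sE = \TC$.

Since $\TC$ commutes with finite limits, Lemma~\ref{lem:Interior}(3) and
\eqref{eqn:Smooth} show that \eqref{eqn:Descent} for $\sE = \TC$ is obtained by
applying $\TC(\THH(R) \otimes -)$ to the composite
\[
\Sigma^\infty_+B(M)_{M^\circ} \to \Sigma^\infty_+B(L)_I \to
\lim_{\tau \in \Delta} \Sigma^\infty_+B(L)_{M_\tau^\circ}.
\]
It remains to show that the second map is an equivalence. We can check this on
underlying spectra, for one $m \in L$ at a time.

Let $Q = \Sigma^\infty_+B(L)_m$, and let $\Delta^-$ be the upward closed set of
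cones having a ray on which $m \le 0$. The diagram indexed by $m$ is zero on
$\Delta^-$ and is constant with value $Q$ elsewhere. It is the fiber of the map
from the constant diagram to the diagram which is $Q$ on $\Delta^-$ and zero
elsewhere. The poset $\Delta$ is contractible, and $\Delta^-$ is empty if
$m \in I$. By (L2), we only have to show that $\Delta^-$ is contractible if
$m \notin I$.

For $\tau \in \Delta^-$, let $\tau^-$ be the face spanned by the rays on which
$m \le 0$. The map $\tau \mapsto \tau^-$ is a deformation retraction of
$\Delta^-$ onto the poset of non-zero cones on which $m \le 0$. The fan $\Delta$
triangulates a compact cross-section $\Pi$ of $\sigma$, and the last poset is the
face poset of the full subcomplex $\Pi^-$ on the vertices with $m \le 0$.
Shrinking the barycentric coordinates at the other vertices to zero deforms
$\Pi \cap \{m \le 0\}$ onto $\Pi^-$. The set $\Pi \cap \{m \le 0\}$ is convex, and
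it is non-empty as $m \notin I$. So $\Delta^-$ is contractible.
\end{proof}

\begin{lem}\label{lem:Connectivity}
The connectivity of $X_n = \bigvee_v X(v)_n$ tends to infinity with $n$.
\end{lem}
\begin{proof}
Fix $i \ge 0$. The group $H = \wt{H}_i(X;\Z)$ is an $L$-graded $\Z[M]$-module,
with $M$ acting on the zeroth entry of a simplex. For each $j$, the module
$H_j(B(M)_{M^\circ})$ is a submodule of the finitely generated $\Z[M]$-module
$HH_j(\Z[M])$. The module $H_j(B(L)_I) = \Z[I] \otimes \wedge^jL$ is also finitely
generated, because $\Z[I]$ is an ideal of the normalization of $\Z[M]$. Since
Hochschild homology commutes with localization, both modules become
$HH_j(\Z[L])$ when the monomials are inverted. By the long exact homology
sequence, $H$ is finitely generated and is killed by a monomial $b \in M$.

Let $m_1, \dots, m_s$ be the degrees of homogeneous generators of $H$. Choose
$c \in M$ with $c + (L \cap \R_+M) \subset M$. Then $H_m = 0$ whenever
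$m - m_j - b - c \in \R_+M$ for all $j$. The cone $\R_+M$ is defined by finitely
many integral linear forms, each of which is at least $n$ on $nv$ for every
$v \in I$. Hence there is an $n_0$, independent of $v$, such that $H_{nv} = 0$ for
$n \ge n_0$.
\end{proof}

\section{The main theorems}\label{sec:MT}

\subsection{Proof of Theorem~\ref{thm:Main-3}}
By Lemma~\ref{lem:Interior}(1), we have
\[
K_1(R[M]) \simeq K_1(R) \oplus \bigoplus_{F \ne 0} \pi_1K^\circ(F).
\]
The set $\Prim(M)$ is the disjoint union, over the non-zero faces $F$, of the
primitive vectors of $\gp(F)$ in the relative interior of $\R_+F$. For such a
vector $v$, the groups $G_{v,N}(R)$ depend only on $F$. So it suffices to treat
$F = M$.

By Proposition~\ref{prop:Descent}, Lemma~\ref{lem:Connectivity} and
Lemma~\ref{lem:Weights}, we have
\[
\pi_1K^\circ(M) \simeq \sT^N_2(X) \simeq \bigoplus_v \sT^N_2(X(v))
\]
for $N \gg 0$, and the towers $\{\sT^N_2(X(v))\}_N$ are constant from some index
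on, independent of $v$. By Proposition~\ref{prop:Ray}, the tower
$\{G_{v,N}(R)\}_N$ is pro-isomorphic to this constant value. Its transition maps
are surjective, since $K_2$ takes surjections with nilpotent kernel to
surjections. A pro-constant tower with surjective transition maps is eventually
constant. This proves the theorem. \qed

\begin{exm}
Let $R[M] = R[x,y,z]/(xy - z^{n+1})$ with $n \ge 1$. The group $L(m)/D(m)$ is
$\Z$ for the monomials $z, \dots, z^n$, and is zero for all other monomials. So
$e(M) = 0$, and \eqref{eqn:Normal} gives
$K_1(R[M]) \simeq K_1(R) \oplus W_n(R)$ for every regular ring $R$. The case
$n = 1$ is the cone studied in \cite{Srinivas}.
\end{exm}

\subsection{Proof of Theorem~\ref{thm:Main-1}}
Assume (3). Then $G_{v,N}(R)$ is given by \eqref{eqn:Normal}. Filter it by the
images of the groups $(1 + t^nR[t]/(t^{N+1})) \otimes L_v$. The $n$th graded piece
is a quotient of $R \otimes (L(nv)/D(nv))$, which is zero by \eqref{eqn:e}. So (1)
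follows from Theorem~\ref{thm:Main-3}. The same argument applies to every
polynomial ring $R'$ over $R$. Since $K_1(R') = K_1(R)$, we also get (2). This
part of the proof does not use the condition on the rank.

Assume (2). Choose an $\N$-grading of $A = R[M]$ with $A_0 = R$, and consider the
homomorphism $A \to A[s]$ taking $a \in A_d$ to $as^d$. Evaluation at $s = 0$ and
at $s = 1$ induce the same map on $K_1(A[s])$. So the identity of $K_1(A)$ equals
the composite $K_1(A) \to K_1(R) \to K_1(A)$, which gives (1).

Assume (1). For every $v \in \Prim(M)$, the group $G_v(R)$ is zero, and hence so
is its quotient $G_{v,1}(R)$. By definition,
\[
G_{v,1}(R) =
\begin{cases}
R \otimes (L_v/D(v)) & \text{if } v \in M, \\
R \otimes (L_v/\Z v) & \text{if } v \notin M.
\end{cases}
\]
Suppose that $L_v$ has rank at least two. As $R \ne 0$, we must have $v \in M$.
Since $D(v) \subset D(nv)$, we get $R \otimes (L(nv)/D(nv)) = 0$ for all
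$n \ge 1$. In particular, these groups $L(nv)/D(nv)$ are finite. The hypotheses of
Lemma~\ref{lem:Normality} are thus satisfied, and $M$ is normal. Its faces of rank
at most one are then free, so $D(m) = L(m)$ on them. We conclude from
\eqref{eqn:e} that $e(M) \in R^\times$. \qed

\medskip
\emph{Proof of Corollary~\ref{cor:Main}.}
Part (1) follows from Lemma~\ref{lem:Squarefree} and the first paragraph of the
proof above. Part (2) follows from Theorem~\ref{thm:Main-1},
Proposition~\ref{prop:Rank-3} and part (1). \qed

\subsection{Proof of Theorem~\ref{thm:Main-2}}
Let $M_n$ be the monoid of \S~\ref{sec:Mn}. By Proposition~\ref{prop:Mn}, we have
$e(M_n) = n$. The same proposition and \eqref{eqn:Normal} show that $G_v(R) = 0$
unless $v$ is the constant function $1$. For this $v$, we have $D(kv) = L$ for all
$k \ge 2$. Hence
\[
G_v(R) = G_{v,1}(R) = R \otimes (L/L_0) \simeq R/nR.
\]
The formula for $K_1(R[M_n])$ now follows from Theorem~\ref{thm:Main-3}, and the
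last assertion from Theorem~\ref{thm:Main-1}. \qed

\end{document}
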